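\documentclass[12pt]{amsart}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}

\title[A short proof of the bounds for generic singularities]{A short proof of the entropy and codimension bounds for generic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colding and Minicozzi that bounds the entropy and the dimension of the linear span of a closed $F$-stable shrinking surface by $C\,(1+\gamma)$, where $\gamma$ is the genus. The proof also removes their assumption that the ambient dimension is large compared with the entropy.
\end{abstract}

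\maketitle

\section{Introduction}

A mean curvature flow (MCF) can become singular in a great many ways, but a typical flow should only see the singularities that survive perturbation. For hypersurfaces these are round spheres and cylinders, \cite{CM1}. In higher codimension there is no such list, and there are new stable examples, \cite{BLZ}.

Colding and Minicozzi, \cite{CM3}, found that the genus of a closed stable singularity controls both its size and the number of dimensions that it occupies. We will derive this directly from three standard facts: the second variation formula, Huisken's monotonicity formula, and the Riemann-Roch theorem.

Size is measured by the entropy of \cite{CM1}. For $\Sigma^n\subset\RR^N$, the Gaussian area $F$ and the entropy $\lambda$ are
\begin{align}
F(\Sigma)&=(4\pi)^{-\frac n2}\int_\Sigma \e^{-\frac{|x|^2}{4}}\,,\\
\lambda(\Sigma)&=\sup_{c>0,\;x_0\in\RR^N}F(c\,\Sigma+x_0)\,.
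\end{align}
The critical points of $F$ are the \emph{shrinkers}. They satisfy $\bH=\frac12\,x^\perp$, where $\bH=-\Delta\,x$. A shrinker is \emph{$F$-stable} if the second variation of $F$ is nonnegative on the orthogonal complement of the translations and the dilation.

\begin{Thm}\label{t:main}
Let $\Sigma^2\subset\RR^N$ be a closed $F$-stable shrinker of genus $\gamma$, and let $\cV\subset\RR^N$ be its linear span. Then, for a universal constant $C$,
\begin{align}
\lambda(\Sigma)&\leq C\,(1+\gamma)\,,\\
\dim\cV&\leq C\,(1+\gamma)\,.
\end{align}
\end{Thm}

The main theorem of \cite{CM3} is this statement under the extra assumption $N\geq C\,\lambda(\Sigma)$. Without that assumption, \cite{CM3} obtains $\lambda(\Sigma)\leq C\,(1+\gamma)\,N$, and proposes a conjecture on eigenvalue multiplicities as a way to remove it. That conjecture is neither needed nor settled here.

Theorem \ref{t:main} follows from two independent estimates. The first allows any $F$-index, which is the number of unstable directions beyond the translations and the dilation.

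\begin{Thm}\label{t:entropy}
A closed shrinker $\Sigma^2\subset\RR^N$ of genus $\gamma$ and $F$-index $I$ satisfies
\begin{align}
\lambda(\Sigma)\leq 2000\,(1+\gamma)\left(4+\frac{I}{N-2}\right).
\end{align}
\end{Thm}

\begin{Thm}\label{t:codim}
The linear span $\cV$ of a closed shrinker $\Sigma^n\subset\RR^N$ satisfies $\dim\cV\leq 2^{n+2}\,\lambda(\Sigma)$.
\end{Thm}

The argument in \cite{CM3} has three steps. The codimension theorem of \cite{CM2} gives a direction orthogonal to $\Sigma$. Varying in this direction bounds the first eigenvalue of the drift Laplacian from below. Finally, Korevaar's theorem, \cite{K}, bounds the same eigenvalue from above; the balancing method of Hersch and Yang-Yau, \cite{He}, \cite{YY}, would also do.

We replace this by a dimension count. Each cutoff function with small energy gives $N-2$ unstable directions, while an $F$-stable shrinker has at most $N+1$. Thus there cannot be five disjoint such cutoffs. On the other hand, five are easy to write down if the entropy is large compared with the genus. The count uses no spare direction, no eigenvalue estimate for the drift Laplacian, and no balancing. The variations themselves are the cut-off translations $\phi\,V^\perp$ of \cite{CM3}. There, orthogonality conditions are imposed on $\phi$, which costs a factor of $N$. Here $\phi$ is fixed and $V$ varies, so the factor cancels. Taking a trace over constant vectors goes back to Simons, \cite{S}; see \cite{BK} for a related index count in spheres.

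Apart from its constant, Theorem \ref{t:codim} is due to Colding and Minicozzi, \cite{CM2}, who also treat noncompact shrinkers and ancient flows. Their proof for ancient flows combines a doubling argument, a localization inequality and a mean value inequality. Recently Wang, \cite{W}, proved the better bound $\frac{27}{4}\lambda-3$ for closed embedded surfaces by comparing the drift heat kernel with an explicit supersolution and estimating the heat trace. Our proof applies the monotonicity formula once, to the square of a linear function, and then uses Li's trace argument, \cite{Li}. Both tools appear in \cite{CM2}, and Kunikawa, \cite{Ku}, combines them for bounded caloric functions. The new point is to measure linear functions with a wider Gaussian, which makes doubling, localization and heat kernels unnecessary.

\vskip1mm
In what follows, shrinkers are smooth, closed, connected and immersed. In particular, $N\geq3$ for surfaces. Orientability is not assumed. The genus of a nonorientable surface means that of its oriented double cover; the other usual conventions only change the constants.

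\section{Shrinkers}

Write $f=\frac{|x|^2}{4}$, and let $V^T$ and $V^\perp$ be the tangential and normal parts of a vector $V\in\RR^N$.

\subsection{Second variation}

Up to the factor $(4\pi)^{-\frac n2}$, the second variation of $F$ at a shrinker, in the direction of a normal field $u$, is (\cite{CM1}, \cite{ALW}, \cite{AS}, \cite{LL})
\begin{align}\label{e:second}
\delta^2(u)=\int_\Sigma\Big(|\nabla^\perp u|^2-|\langle u,A\rangle|^2-\tfrac12\,|u|^2\Big)\,\e^{-f}
=-\int_\Sigma\langle u,L\,u\rangle\,\e^{-f}\,.
\end{align}
Here $A$ is the second fundamental form and
\begin{align*}
L=\Delta^\perp-\nabla^\perp_{\nabla f}+\tfrac12+\sum_{i,j}\langle\,\cdot\,,A_{ij}\rangle\,A_{ij}
\end{align*}
is the linearization of $\frac12\,x^\perp-\bH$. The first integral in \eqref{e:second} defines $\delta^2(u)$ also for Lipschitz $u$.

The \emph{$F$-index} $I$ is the largest dimension of a space of smooth normal fields on which $\delta^2$ is negative definite and which is orthogonal, with the weight $\e^{-f}$, to $\bH$ and to every $V^\perp$. Thus $F$-stable means $I=0$. The orthogonality amounts to at most $N+1$ linear conditions, so
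\begin{align}\label{e:morse}
\dim U\leq N+1+I
\end{align}
for every space $U$ of normal fields on which $\delta^2$ is negative definite. This holds for Lipschitz fields too, by approximating a basis in $W^{1,2}$ with smooth fields.

The following identity is also used in \cite{CM3}. We include its proof.

\begin{Lem}\label{l:translate}
If $\phi$ is a Lipschitz function and $V\in\RR^N$, then
\begin{align}\label{e:translate}
\delta^2(\phi\,V^\perp)=\int_\Sigma\Big(|\nabla\phi|^2-\tfrac12\,\phi^2\Big)\,|V^\perp|^2\,\e^{-f}\,.
\end{align}
\end{Lem}

\begin{proof}
On the translate $\Sigma+s\,V$, the quantity $\frac12\,x^\perp-\bH$ equals $\frac s2\,V^\perp$. Differentiating at $s=0$ shows that $u=V^\perp$ satisfies $L\,u=\frac12\,u$. Now insert
\begin{align*}
|\nabla^\perp(\phi\,u)|^2=|\nabla\phi|^2\,|u|^2+\langle\nabla^\perp u,\nabla^\perp(\phi^2\,u)\rangle
\end{align*}
in \eqref{e:second} and integrate by parts to get
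$\delta^2(\phi\,u)=\int\big(|\nabla\phi|^2\,|u|^2-\phi^2\,\langle u,L\,u\rangle\big)\,\e^{-f}$.
\end{proof}

\subsection{Monotonicity}

We use Huisken's formula, \cite{H}, in its weighted form (theorem $4.13$ in \cite{E}). If $M_t^n\subset\RR^N$ is a smooth closed MCF and $w\geq0$ is smooth with $(\partial_t-\Delta)\,w\leq0$, then for any $y\in\RR^N$ and $t_0\in\RR$,
\begin{align}\label{e:huisken}
\big(4\pi\,(t_0-t)\big)^{-\frac n2}\int_{M_t}w\,\e^{-\frac{|x-y|^2}{4\,(t_0-t)}}
\quad\text{is nonincreasing for }t<t_0\,.
\end{align}
If the flow is smooth up to time $t_0$ and $y\in M_{t_0}$, then the limit as $t\uparrow t_0$ is the sum of the values of $w$ at the preimages of $y$.

For a shrinker $\Sigma$, the family $M_t=\sqrt{-t}\,\Sigma$, $t<0$, is a MCF up to tangential reparametrization. Take $w=1$ and any $t_0>-1$. As $t\to-\infty$, the quantity in \eqref{e:huisken} tends to $F(\Sigma)$. Comparing with $t=-1$ gives the familiar identity
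\begin{align}\label{e:lambdaF}
\lambda(\Sigma)=F(\Sigma)\,.
\end{align}

\section{Codimension bounds}

\begin{proof}[Proof of Theorem \ref{t:codim}]
A linear function $u$ solves the heat equation along any MCF, so $(\partial_t-\Delta)\,u^2\leq0$. Fix $y\in\Sigma$, set $c=2^{n+2}\,(12\pi)^{-\frac n2}$, and apply \eqref{e:huisken} with $w=u^2$, $t_0=-1$ and $t=-4$. Since $M_{-4}=2\,\Sigma$,
\begin{align*}
u^2(y)\leq(12\pi)^{-\frac n2}\int_{2\Sigma}u^2\,\e^{-\frac{|x-y|^2}{12}}
=c\int_\Sigma u^2\,\e^{-\frac{|2x-y|^2}{12}}\,.
\end{align*}
Since $|2x-y|^2=2\,|x|^2-|y|^2+2\,|x-y|^2$, it follows that
\begin{align}\label{e:mean}
u^2(y)\leq c\;\e^{\frac{|y|^2}{12}}\int_\Sigma u^2\,\e^{-\frac{|x|^2}{6}}\,.
\end{align}

Because $\Sigma$ spans $\cV$, the pairing $\int_\Sigma u\,v\,\e^{-\frac{|x|^2}{6}}$ is an inner product on the linear functions on $\cV$. Let $u_1,\dots,u_d$ be an orthonormal basis, where $d=\dim\cV$, and put $K=\sum_i u_i^2$. The function $u=\sum_i u_i(y)\,u_i$ has value $K(y)$ at $y$ and squared norm $K(y)$. Hence \eqref{e:mean} gives $K(y)\leq c\,\e^{\frac{|y|^2}{12}}$ for all $y\in\Sigma$, and
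\begin{align*}
d=\int_\Sigma K\,\e^{-\frac{|x|^2}{6}}\leq c\int_\Sigma\e^{-\frac{|x|^2}{12}}
=2^{n+2}\,F\big(\Sigma/\sqrt3\,\big)\leq2^{n+2}\,\lambda(\Sigma)\,.
\end{align*}
\end{proof}

\section{Entropy bounds}

From now on $n=2$. We call Lipschitz functions $\phi_1,\dots,\phi_k$ \emph{disjoint} if $\phi_i\,\phi_j\equiv0$ for $i\neq j$. Recall that the gradient of a Lipschitz function vanishes almost everywhere on its zero set.

\subsection{Counting unstable directions}

The next proposition is the only place where the index enters the proof.

\begin{Pro}\label{p:count}
If $\phi_1,\dots,\phi_\ell$ are disjoint functions on $\Sigma$ and each satisfies
\begin{align}\label{e:small}
6\int_\Sigma|\nabla\phi_j|^2\,\e^{-f}<\int_\Sigma\phi_j^2\,\e^{-f}\,,
\end{align}
then $\ell\,(N-2)\leq N+1+I$. In particular, $\ell\leq4+\frac{I}{N-2}$.
\end{Pro}

\begin{proof}
Normalize so that $\int\phi_j^2\,\e^{-f}=1$. The quadratic form
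\begin{align*}
q_j(V)=\int_\Sigma\phi_j^2\,|V^T|^2\,\e^{-f}
\end{align*}
on $\RR^N$ is nonnegative and has trace $2$. Its third largest eigenvalue is therefore at most $\frac23$, so $q_j(V)\leq\frac23\,|V|^2$ on a subspace $U_j$ of dimension $N-2$. For nonzero $V\in U_j$, Lemma \ref{l:translate} and $|V^\perp|^2=|V|^2-|V^T|^2$ give
\begin{align*}
\delta^2(\phi_j\,V^\perp)&\leq|V|^2\int_\Sigma|\nabla\phi_j|^2\,\e^{-f}-\tfrac12\,|V|^2+\tfrac12\,q_j(V)\\
&<\left(\tfrac16-\tfrac12+\tfrac13\right)|V|^2=0\,.
\end{align*}
By disjointness, $\delta^2\big(\sum_j\phi_j\,V_j^\perp\big)=\sum_j\delta^2(\phi_j\,V_j^\perp)$. For $V_j\in U_j$, this is negative unless every $V_j$ is zero. So $\delta^2$ is negative definite on a space of dimension $\ell\,(N-2)$, and \eqref{e:morse} gives the first claim. The second follows since $N+1\leq4\,(N-2)$ for $N\geq3$.
\end{proof}

\subsection{Cutoff functions}

We construct the cutoffs in the plane and pull them back by a meromorphic function. This strategy is Korevaar's, \cite{K}; see also \cite{GNY}, and \cite{CoMa} for another greedy construction. The version below is short because the supports are allowed to have many holes.

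\begin{Lem}\label{l:plane}
Let $\nu$ be a finite nonzero Borel measure on $\CC$ without atoms, and let $k\geq1$ be an integer. There are disjoint compactly supported Lipschitz functions $\eta_1,\dots,\eta_k$ with
\begin{align}\label{e:plane}
\int_\CC\eta_j^2\,d\nu\geq\frac{\nu(\CC)}{16\,k}\ \text{ for each }j\,,
\qquad\text{and}\qquad
\sum_{j=1}^k\int_\CC|\nabla\eta_j|^2\leq32\,k\,.
\end{align}
The second integral is with respect to Lebesgue measure.
\end{Lem}

\begin{proof}
Scale so that $\nu(\CC)=16\,k$. Squares will be closed with sides parallel to the axes, and $3Q$ is the square concentric with $Q$ and three times as wide. Since $\nu$ is finite and has no atoms, all sufficiently small squares have measure less than one.

We choose squares $Q_1,\dots,Q_k$ in turn. Let $\nu_j$ be the restriction of $\nu$ to the complement of $\bigcup_{i<j}3Q_i$, and suppose inductively that $\nu_j(\CC)\geq16\,(k-j+1)$. Let $s>0$ be the infimum of the side lengths of squares $Q$ with $\nu_j(Q)\geq1$. Take $Q_j$ to be such a square with side less than $\frac43\,s$. Then $3Q_j$ is a union of $16$ squares with side less than $s$. Thus $\nu_j(3Q_j)<16$, and the induction continues.

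Let $\psi_j$ be $1$ on $Q_j$, $-1$ outside $3Q_j$, and in between an affine function of the sup-norm distance to the center. If $Q_j$ has side $2\,r$, then $|\nabla\psi_j|=\frac1r$ on a set of area $32\,r^2$ and is zero elsewhere, so $\int|\nabla\psi_j|^2=32$. Define
\begin{align*}
\eta_j=\max\big\{0,\;\min\{\psi_j,\,-\psi_1,\dots,-\psi_{j-1}\}\big\}\,.
\end{align*}
These are disjoint: for $i<j$, we have $\psi_i>0$ where $\eta_i>0$, and $\psi_i<0$ where $\eta_j>0$. Next, $\eta_j=1$ on $Q_j\setminus\bigcup_{i<j}3Q_i$, which has measure $\nu_j(Q_j)\geq1$. Finally, at almost every point at most one $\nabla\eta_j$ is nonzero, and that one equals $\pm\nabla\psi_i$ for some $i$. Hence $\sum_j|\nabla\eta_j|^2\leq\sum_i|\nabla\psi_i|^2$, and integrating completes the proof.
\end{proof}

The genus enters through the following consequence of Riemann-Roch (theorem $16.11$ in \cite{F}). Given a point on a compact Riemann surface of genus $\gamma$, there is a nonconstant meromorphic function whose only pole is at that point and has order at most $1+\gamma$. The next lemma puts this in the standard form that we need; cf. \cite{YY}, \cite{Ka}.

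\begin{Lem}\label{l:map}
Given $p\in\Sigma$, there is a locally Lipschitz map $\Phi:\Sigma\setminus\{p\}\to\CC$, with finite fibers and tending to infinity at $p$, so that every compactly supported Lipschitz function $\eta$ on $\CC$ satisfies
\begin{align}\label{e:map}
\int_\Sigma|\nabla(\eta\circ\Phi)|^2\leq2\,(1+\gamma)\int_\CC|\nabla\eta|^2\,.
\end{align}
\end{Lem}

\begin{proof}
By conformal invariance, pulling back by a meromorphic function multiplies the energy by the degree. If $\Sigma$ is orientable, take $\Phi$ to be the function above, which has degree at most $1+\gamma$.

Otherwise, let $h$ be that function on the oriented double cover, with its pole over $p$, and let $\sigma$ be the deck transformation. Then $g=h+\overline{h\circ\sigma}$ is meromorphic and has poles exactly at the two points over $p$. So it is nonconstant of degree at most $2\,(1+\gamma)$. Since $g\circ\sigma=\bar g$, the map $\Phi=\operatorname{Re}g+i\,|\operatorname{Im}g|$ descends to $\Sigma\setminus\{p\}$. The function $\eta\circ\Phi$ lifts to $\hat\eta\circ g$, where $\hat\eta(a+i\,b)=\eta(a+i\,|b|)$. The energy of $\hat\eta$ is at most twice that of $\eta$, and the energy of $\eta\circ\Phi$ is half that of its lift. This gives \eqref{e:map}.
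\end{proof}

\begin{proof}[Proof of Theorem \ref{t:entropy}]
Let $\nu$ be the push-forward by $\Phi$ of the area measure of $\Sigma$ weighted by $\e^{-f}$. It has no atoms since the fibers are finite, and $\nu(\CC)=4\pi\,\lambda(\Sigma)$ by \eqref{e:lambdaF}. Let $m$ be the integer part of $4+\frac{I}{N-2}$, and apply Lemma \ref{l:plane} with $k=2\,m$. The functions $\phi_j=\eta_j\circ\Phi$ vanish near $p$, so they are disjoint Lipschitz functions on $\Sigma$.

By Proposition \ref{p:count}, at least $m$ of them fail \eqref{e:small}. Sum over $m$ that fail, and use \eqref{e:plane}, $\e^{-f}\leq1$ and \eqref{e:map}, to get
\begin{align*}
m\cdot\frac{4\pi\,\lambda(\Sigma)}{32\,m}\leq6\sum_{j=1}^{2m}\int_\Sigma|\nabla\phi_j|^2\,\e^{-f}\leq6\cdot2\,(1+\gamma)\cdot64\,m\,.
\end{align*}
Thus $\lambda(\Sigma)\leq\frac{6144}{\pi}\,(1+\gamma)\,m\leq2000\,(1+\gamma)\,m$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

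\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:entropy} with $I=0$ gives $\lambda(\Sigma)\leq8000\,(1+\gamma)$. Theorem \ref{t:codim} gives $\dim\cV\leq16\,\lambda(\Sigma)$. So we can take $C=128000$.
\end{proof}

We have made no attempt to optimize $C$. For topological spheres, \cite{CM3} also observes that $\lambda(\Sigma)<4$ when $N$ is large compared with the entropy. With Theorem \ref{t:codim}, their argument applies as soon as $N>16\,\lambda(\Sigma)$. Indeed, there is then a unit vector $E$ orthogonal to $\cV$. Hersch's theorem, \cite{He}, says that the first nonzero Laplace eigenvalue of a metric on the sphere is at most $8\pi$ divided by the area. Applied to $\e^{-f}$ times the induced metric, it gives a nonconstant $\phi$ with $\int\phi\,\e^{-f}=0$ and $\lambda(\Sigma)\int|\nabla\phi|^2\leq2\int\phi^2\,\e^{-f}$. The field $\phi\,E$ is orthogonal to $\bH$ and to the translations. Stability and \eqref{e:translate} then give $\int\phi^2\,\e^{-f}\leq2\int|\nabla\phi|^2\,\e^{-f}<2\int|\nabla\phi|^2$, so $\lambda(\Sigma)<4$.

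\end{document}
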